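\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\im}{im}

\title[Norms and the isometry types of their subspaces]{Determination of a smooth norm by the isometry types of its subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46C15, 52A21, 52A20}
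\keywords{Banach's isometric subspaces problem, convex body, cross-section}

\begin{document}

\begin{abstract}
We prove the following uniqueness theorem. Let $\Phi_1,\Phi_2$ be norms on an $n$-dimensional real vector space, one of them smooth, and let $3\le k\le n-2$. Suppose that $(X,\Phi_1)$ is isometric to $(X,\Phi_2)$ for every $k$-dimensional subspace $X$. Then the norms are proportional or both are Euclidean.

For $k=2$ and every $n\ge3$ we find all exceptions: they form three explicit families built from pencils of quadratic forms. We also show that local uniqueness fails in all dimensions, even for congruent cross-sections. This answers a question of Ivanov, Mamaev, and Nordskova.
\end{abstract}

\maketitle

\section{Introduction}

The following characterization of Euclidean spaces was proposed by Banach \cite{Banach} in 1932:

\medskip
\emph{Let $V$ be an $n$-dimensional real normed space and $2\le k<n$. If all $k$-dimensional subspaces of $V$ are isometric, then the norm is Euclidean.}
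\medskip

It is now a theorem. Auerbach, Mazur, and Ulam \cite{AMU} proved it for $k=2$, and Gromov \cite{Gro} for even $k$ and for $n\ge k+2$. Further dimensions were settled in \cite{BHJM} and \cite{IMN23}, and all odd $k$ by Lu and Yang \cite{LY}.

Banach's problem is one instance of a reconstruction problem. A norm defines a function on the Grassmannian, which sends a subspace to its isometry type. The above theorem identifies the norms for which this function is constant. Does the function determine the norm in general? It cannot detect rescaling, and it cannot tell two Euclidean norms apart; the question is whether anything else is lost.

Geometrically, one asks whether an origin symmetric convex body is determined up to homothety by the affine types of its central cross-sections. This question is pointed out by Ivanov, Mamaev, and Nordskova in \cite[Remark 1.5]{IMN}. For congruent cross-sections, uniqueness follows from Funk's theorem, since their volumes are equal. Without control of the volumes it can fail. Gardner and Vol\v{c}i\v{c} \cite{GV} showed that an example of Petty and McKinney \cite{PM} yields bodies that are not affinely equivalent but have similar two-dimensional projections; their polars have similar two-dimensional cross-sections.

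In this paper we solve the problem for smooth norms in codimension at least two, and also for $k=2$, $n=3$.

\subsection*{Definitions and formulations}

All norms are symmetric. A norm is \emph{smooth} if it is $C^\infty$ away from $0$; strict convexity is not required. By $\Gr_kV$ we denote the Grassmannian of $k$-dimensional linear subspaces of $V$.

\begin{defn}
Norms $\Phi_1,\Phi_2$ on $V$ are \emph{$k$-equivalent} if for every $X\in\Gr_kV$ there is a linear map $A\colon X\to X$ such that $\Phi_2(Ax)=\Phi_1(x)$ for all $x\in X$.
\end{defn}

Nothing is assumed about the dependence of $A$ on $X$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $V$ be an $n$-dimensional real vector space, $3\le k\le n-2$, $\Phi_1$ a smooth norm and $\Phi_2$ an arbitrary norm on $V$. Then $\Phi_1$ and $\Phi_2$ are $k$-equivalent if and only if they are proportional or both Euclidean.
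\end{theorem}

For $k=2$ there are more solutions.

\begin{defn}\label{d:twins}
Two norms are \emph{twins} if, after multiplying each by a positive constant, they have one of the following forms, with the upper sign for $\Phi_1$ and the lower sign for $\Phi_2$:
\begin{enumerate}
\item[(a)] $(pq)^{1/4}\,(p/q)^{\pm b}$, where $p$ is positive definite;
\item[(b)] $q^{1/2}\exp(\pm b\,p/q)$;
\item[(c)] $(p^2+q^2)^{1/4}\exp(\pm b\arctan(p/q))$.
\end{enumerate}
Here $p,q$ are linearly independent real quadratic forms, $q$ is positive definite, and $b\in\R\setminus\{0\}$.
\end{defn}

These formulas do define norms if $p$ is close to $q$ in (a), or close to $0$ in (b) and (c). Pairs of non-proportional Euclidean norms are the twins (a) with $b=\pm1/4$. The family (b) is that of Petty and McKinney. We have not found the other non-Euclidean twins in the literature.

\begin{theorem}\label{t:planes}
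Let $\dim V=n\ge3$, let $\Phi_1$ be a smooth norm and $\Phi_2$ an arbitrary norm on $V$. Then $\Phi_1$ and $\Phi_2$ are $2$-equivalent if and only if they are proportional or twins.
\end{theorem}

\begin{remark}
Apply Theorem \ref{t:main} to support functions. If $K,L\subset\R^n$ are origin symmetric convex bodies, the support function of $K$ is smooth, and the corresponding $k$-dimensional projections of $K$ and $L$ are linearly equivalent for some $3\le k\le n-2$, then $K$ and $L$ are homothetic or both are ellipsoids.

Banach's characterization for smooth norms in these dimensions is the special case $\Phi_2=\Phi_1\circ g$, with $g$ ranging over $GL(V)$. We do not use it in the proofs.
\end{remark}

\begin{remark}
Two cases are not settled here: hyperplanes with $k=n-1\ge3$, and pairs in which neither norm is smooth.
\end{remark}

In section \ref{s:red} we show that for $k\le n-2$, $k$-equivalence implies $2$-equivalence, although an isometry of $X$ need not preserve any given plane in $X$. Sections \ref{s:loc} and \ref{s:3D} treat planes in dimension~3, and the proofs are finished in section~\ref{s:high}. In section \ref{s:loc} we differentiate a family of isometries to obtain polynomial vector fields tangent to the unit sphere. This idea comes from the work on Banach's problem in \cite{I18} and \cite{IMN23}.

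\subsection*{The local problem}

Banach's problem has a local version, solved for $k=2,3$ in \cite{IMN}. The same paper asks \cite[Remark 1.5]{IMN} whether two origin symmetric bodies whose cross-sections are congruent for all $X$ in an open set $\U\subset\Gr_k\R^n$ must have the same cross-sections for $X\in\U$. The answer is negative in all dimensions.

\begin{theorem}\label{t:local}
For all $2\le k<n$ there exist smooth, strictly convex, origin symmetric bodies $B_+,B_-\subset\R^n$ and a nonempty open set $\U\subset\Gr_k\R^n$ such that for every $X\in\U$ the cross-sections $B_+\cap X$ and $B_-\cap X$ are congruent but distinct.
\end{theorem}

The example is given in section \ref{s:ex}. It shows that Theorems \ref{t:main} and \ref{t:planes} are global in nature.

\section{Preliminaries}

\subsection{Notation and conventions}
A \emph{plane} is a two-dimensional subspace. Given $\Phi_1,\Phi_2$ and a subspace $X$, an \emph{isometry of $X$} is a linear map $A\colon X\to X$ with $\Phi_2\circ A=\Phi_1$ on $X$. The set of these is denoted by $\Iso(X)$. For smooth norms we put
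$$\omega_i=d\log\Phi_i .$$
This is a closed scale-invariant $1$-form, and $\omega_i(E)=1$, where $E(x)=x$ is the radial vector field.

``Generic'' means outside a proper algebraic subset. A nonempty open set of real points is Zariski dense in the corresponding complex space, so rational identities extend from the former to the latter. ``Bounded degree'' means that the degree is bounded by an absolute constant.

\subsection{Assumptions and assertions of the theorems}

\begin{lemma}\label{l:smooth}
If $\Phi_1$ is smooth and $\Phi_2$ is $k$-equivalent to $\Phi_1$ for some $k\ge2$, then $\Phi_2$ is smooth.
\end{lemma}

\begin{proof}
Isometries of subspaces and their inverses are uniformly bounded. If $x,v\in X$ and $A\in\Iso(X)$, then $\Phi_2(x+tv)=\Phi_1(A^{-1}x+tA^{-1}v)$. Hence all pure partial derivatives $\pd_j^m\Phi_2$ exist and are locally bounded on $V\setminus\{0\}$. Now apply elliptic regularity to the operators $\sum_j\pd_j^{2m}$, $m=1,2,\dots$.
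\end{proof}

From now on both norms are smooth.

\begin{lemma}\label{l:twins2}
Twins are $2$-equivalent.
\end{lemma}

\begin{proof}
On a given plane choose coordinates with $q=x_1^2+x_2^2$ and $p=sx_1^2+tx_2^2$. It suffices to find $A$ such that $\Phi_2\circ A$ is proportional to $\Phi_1$.

In case (a) let $Ax=(\sqrt t\,x_2,\sqrt s\,x_1)$; then $q\circ A=p$ and $p\circ A=st\,q$. In case (b) let $Ax=(x_2,x_1)$; then $q\circ A=q$ and $p\circ A=(s+t)q-p$. In case (c) write $f=q+ip=ux_1^2+vx_2^2$ and let $Ax=(|v|x_2,|u|x_1)$; then $f\circ A=uv\bar f$.
\end{proof}

\begin{lemma}\label{l:twinsk}
Non-Euclidean twins are not $k$-equivalent for $3\le k<n$.
\end{lemma}

\begin{proof}
Let $h(t)$ be $\log t$, $t$, $\arctan t$ in the cases (a), (b), (c), respectively. Let $X\in\Gr_kV$ be a subspace on which $p$ and $q$ are independent, and $A\in\Iso(X)$. Compare the poles and residues in the identity $A^*\omega_2=\omega_1$. Up to constant factors, $A$ interchanges $p$ and $q$ in case (a), preserves $q$ in case (b), and interchanges $q\pm ip$ in case (c). In all cases it follows that
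$$h(p/q)\circ A=\mathrm{const}-h(p/q)\quad\text{on }X.$$
Let $\tau_1\le\dots\le\tau_k$ be the eigenvalues of $p$ relative to $q$ on $X$. By their minimax description, $h(\tau_l)+h(\tau_{k+1-l})$ does not depend on $l$.

Choose $k+1$ orthonormal eigenvectors $e_1,\dots,e_{k+1}$ of $p$ relative to $q$ whose eigenvalues $t_1\le\dots\le t_{k+1}$ are not all equal, say $t_j<t_{j+1}$. Let $X$ be spanned by $e_j\cos s+e_{j+1}\sin s$ and the other $k-1$ vectors. As $s$ varies in $(0,\pi/2)$, $\tau_j$ varies and the remaining $\tau_l$ stay fixed. Since $k\ge3$, one of the above sums varies and another does not, a contradiction.
\end{proof}

\begin{lemma}\label{l:recognize}
Let $n\ge3$ and let $f,f'$ be non-proportional irreducible complex quadratic forms without nontrivial real zeros. Suppose that
$$\omega_{1,2}=\tfrac14\,d\log(ff')\pm b\,d\log(f/f'),\qquad b\in\C\setminus\{0\}.$$
Then $\Phi_1$ and $\Phi_2$ are twins.
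\end{lemma}

\begin{proof}
Since $\omega_1+\omega_2$ is real, conjugation either preserves both quadrics or interchanges them. In the first case we may take $f,f'$ positive definite; then $b$ is real and we get (a). In the second case we may take $f'=\bar f$; then $b$ is imaginary. Two real quadratic forms in at least three variables without common zeros have a positive definite linear combination \cite{Cal}. So after multiplying $f$ by a constant, $f=q+ip$ with $q$ positive definite, and we get~(c).
\end{proof}

\section{Algebraic functions}

This section contains two general facts. The first is a form of the classical theorem on separately rational functions, cf.\ \cite[Chapter IX]{BM}.

\begin{lemma}\label{l:separate}
Let $f$ be a smooth function on an open set $\Omega\subset\R\P^2$, and $\U$ an open set of lines, some of which meet $\Omega$. Suppose that $f$ is rational of degree at most $N$ on $X\cap\Omega$ for every $X\in\U$. Then $f$ is rational on some open set that meets a line from~$\U$.
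\end{lemma}

\begin{proof}
Using two pencils of lines as coordinate lines, we get a rectangle on which $f(s,t)$ is rational of degree at most $N$ in each variable. Shrinking it, we may assume that the degree of $f(\cdot,t)$ is a constant $m$. Fix $2m+1$ values $s_j$. The linear equations $P(s_j)=f(s_j,t)Q(s_j)$ determine the numerator and denominator of $f(\cdot,t)$ up to a common factor. Hence $f(s,t)$ is a rational expression in $s$ and the rational functions $f(s_j,t)$.
\end{proof}

The second fact is the unique continuation principle that makes our local analysis global. A function $f$ is \emph{algebraic of degree at most $N$} on a set if $P(x,f(x))=0$ there for some nonzero polynomial $P$ of degree at most~$N$.

\begin{lemma}\label{l:continuation}
Let $f$ be a smooth function on a connected open set $\Omega\subset\R^m$. Suppose that $f$ is algebraic of degree at most $N$ near every point of a dense subset of $\Omega$. If $f=g/h$ on some nonempty open set, where $g,h$ are coprime polynomials, then $h$ has no zeros in $\Omega$ and $f=g/h$ on $\Omega$.
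\end{lemma}

\begin{proof}
For $a\in\Omega$ let $\mathfrak p_a\subset\R[x,z]$ consist of all $P$ such that the Taylor series of $P(x,f(x))$ at $a$ is zero. This is a prime ideal with no nonzero elements in $\R[x]$. By passing to a limit from the dense subset, it contains a nonzero polynomial of degree at most $N$. Hence it is generated by an irreducible polynomial $P_a$ of degree at most $N$.

Let $d=\max_a\deg P_a$ and $\Omega_0=\{a:\deg P_a=d\}$. A point $a$ lies in $\Omega_0$ if and only if the elements of $\mathfrak p_a$ of degree at most $d$ form a line. This line is then cut out by the vanishing of finitely many derivatives. Therefore $\Omega_0$ is open, and locally on $\Omega_0$ one can choose $P_a$ smoothly in $a$. Differentiating in $a$ the identities
$$\pd_x^\alpha\bigl[P_a(x,f(x))\bigr]_{x=a}=0$$
shows that the derivatives of $P_a$ in $a$ belong to $\mathfrak p_a$, so they are proportional to $P_a$. Thus on a component of $\Omega_0$ we may take $P_a=P$ constant. At a limit point $a\in\Omega$ of this component we have $P\in\mathfrak p_a$, so $P$ generates $\mathfrak p_a$ by irreducibility. Hence the component is all of $\Omega$.

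It follows that $P$ is proportional to $hz-g$, so $hf=g$ on $\Omega$. At each $a\in\Omega$, $h$ divides $g$ in the ring of formal power series, hence in the local ring of rational functions regular at $a$. Since $g,h$ are coprime, $h(a)\ne0$.
\end{proof}

\section{Reduction to planes}\label{s:red}

The goal of this section is the following proposition.

\begin{prop}\label{p:reduction}
If smooth norms $\Phi_1,\Phi_2$ are $k$-equivalent and $2\le k\le n-2$, then they are $2$-equivalent.
\end{prop}

Fix a norm $\Phi_0$ on $\R^2$ and a smooth function $\beta\ge0$ on $\R$ with $\beta(0)=1$ and small support. For $P\in\Gr_2V$ put
$$I_i(P)=\int\beta\bigl(\|\Phi_i\circ T-\Phi_0\|^2\bigr)\,dT .$$
Here $T$ ranges over the linear isomorphisms $\R^2\to P$, $dT$ is the Haar measure of $GL_2(\R)$, and the norm is that of $L^2$ on the unit circle. The integrand has compact support, so $I_i$ is smooth. It depends only on the isometry type of $(P,\Phi_i)$, hence
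\begin{equation}\label{e:inv}
I_2(AP)=I_1(P)\qquad\text{for }P\subset X\in\Gr_kV,\ A\in\Iso(X).
\end{equation}
If $(P,\Phi_1)$ and $(P,\Phi_2)$ are not isometric, a suitable choice of $\Phi_0$ and $\beta$ gives $I_1(P)>0=I_2(P)$. So it suffices to prove that $I_1=I_2$.

We represent the differential of $I_i$ at $P$ by the linear operator $\gamma_i(P)$ on $V$ defined by
$$\tfrac d{dt}\big|_{t=0}I_i\bigl((1+tM)P\bigr)=\tr(\gamma_i(P)M),\qquad M\in\operatorname{End}V .$$
It satisfies $\im\gamma_i(P)\subset P\subset\ker\gamma_i(P)$. A plane $P\subset X$ is a critical point of $I_i$ on $\Gr_2X$ if and only if $X\subset\ker\gamma_i(P)$.

\begin{lemma}\label{l:critical}
If $X\in\Gr_kV$ and $P\subset X\subset\ker\gamma_1(P)$, then $\gamma_2(AP)=\gamma_1(P)$ for some $A\in\Iso(X)$.
\end{lemma}

\begin{proof}
Let $H$ be the compact group of self-isometries of $(X,\Phi_1)$, so that $\Iso(X)=A_0H$ for some $A_0$. Fix $M$ and put $g_t=1+tM$. Write an isometry of $g_tX$ as $g_tA_tg_t^{-1}$. The maps $A_t$ stay in a compact subset of $GL(X)$, and $\Phi_2\circ A_t-\Phi_1=O(t)$ on the unit sphere of $X$. At points of $\Iso(X)$, the kernel of the differential of $A\mapsto\Phi_2\circ A$ is exactly the tangent space of $\Iso(X)$, since an infinitesimal isometry generates isometries. Hence $A_t=A_t'+O(t)$ with $A_t'\in\Iso(X)$.

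Let $P'=hP$, $h\in H$. Then $P'$ is critical for $I_1$ on $\Gr_2X$, so $A_t'P'$ is critical for $I_2$, and $I_2(A_tP')=I_1(P')+O(t^2)$. Expanding both sides of $I_1(g_tP')=I_2(g_tA_tP')$ gives
$$\tr(\gamma_1(P')M)=\tr(\gamma_2(A_t'P')M)+O(t).$$
Passing to a limit point of $A'_t$, we obtain $h_M\in H$ such that
$$\tr(\gamma_1(hP)M)=\tr(\gamma_2(A_0h_MhP)M)\qquad\text{for all }h\in H.$$
Push the Haar measure of $H$ forward by the maps $h\mapsto\gamma_1(hP)$ and $h\mapsto\gamma_2(A_0hP)$. The two resulting measures on $\operatorname{End}V$ have the same image under every linear functional, so they are equal by the Cram\'er--Wold theorem. Their supports are the images of the two maps, and the lemma follows.
\end{proof}

An operator $\gamma_i(P)$ of rank two determines $P$. The next lemma handles rank one. For $y\in V$ and $\zeta\in V^*$ we write $y\otimes\zeta$ for the operator $x\mapsto\zeta(x)y$.

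\begin{lemma}\label{l:rankone}
Let $I$ be a smooth function on $\Gr_2V$ whose differential $\gamma$ has rank at most one on an open set $\mathcal O$. Let $y\otimes\zeta\ne0$, and let $P(s)$ be a smooth path in the closure of $\mathcal O$ with $y\in P(s)\subset\ker\zeta$. If $\gamma(P(s))=y\otimes\zeta$ for one $s$, then this holds for all $s$, and $I$ is constant along the path.
\end{lemma}

\begin{proof}
It suffices to work near a parameter $s_0$ where the equality holds. Take a basis $e_1=y,e_2$ of $P(s_0)$ and represent nearby planes as graphs of matrices $\Lambda=(\Lambda_{ja})$, where $j=1,2$ and $a=1,\dots,n-2$. The path satisfies $\Lambda_{1a}=0$ and $\sum\zeta_a\Lambda_{2a}=0$. Put $G_{ja}=\pd_{ja}I$. Along the path, the equality $\gamma=y\otimes\zeta$ means that $G=G^0$, where $G^0_{1a}=\zeta_a$ and $G^0_{2a}=0$.

On $\mathcal O$ we have $G_{1a}G_{2b}-G_{1b}G_{2a}=0$. Differentiate this and use the symmetry of second derivatives. It follows that on the closure of $\mathcal O$ the vector fields
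$$G_{1a}\pd_{2b}+G_{2b}\pd_{1a}-G_{1b}\pd_{2a}-G_{2a}\pd_{1b}$$
annihilate every entry of $G$. For $G=G^0$ these fields become $\zeta_a\pd_{2b}-\zeta_b\pd_{2a}$, and the velocity of the path is a linear combination of the latter. Hence $|dG/ds|\le C|G-G^0|$, and $G\equiv G^0$ by Gronwall's inequality. Finally, $dI/ds=\sum\zeta_a\,d\Lambda_{1a}/ds=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reduction}]
Let $\mathcal O$ be the open set of planes at which $(I_1,\gamma_1)\ne(I_2,\gamma_2)$. For every $P$ we have $\dim\ker\gamma_1(P)\ge n-2\ge k$. So Lemma \ref{l:critical} and \eqref{e:inv} provide a plane $P'$ with
\begin{equation}\label{e:partner}
(I_2,\gamma_2)(P')=(I_1,\gamma_1)(P).
\end{equation}
If $\gamma_1(P)$ has rank two, then $P$ and $P'$ both equal its image, and $P\notin\mathcal O$. By symmetry, both $\gamma_1$ and $\gamma_2$ have rank at most one on $\mathcal O$.

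Suppose that $P\in\mathcal O$ and $\gamma_1(P)=y\otimes\zeta\ne0$. Then $P$ and $P'$ belong to the projective space of planes containing $y$ and contained in $\ker\zeta$. Join them by a path in this space. Let $P^*$ be its first point outside $\mathcal O$, or $P'$ if there is none. Lemma \ref{l:rankone} for $I_1$ gives $(I_1,\gamma_1)(P^*)=(I_1,\gamma_1)(P)$. By the definition of $\mathcal O$ or by \eqref{e:partner}, this is also the value of $(I_2,\gamma_2)$ at $P^*$. Lemma \ref{l:rankone} for $I_2$ now shows that $P\notin\mathcal O$, a contradiction.

Thus $\gamma_1=0$ on $\mathcal O$, and likewise $\gamma_2=0$. The continuous function $I_1-I_2$ is therefore locally constant and nonzero on $\mathcal O$, and it vanishes outside $\mathcal O$. Since $\Gr_2V$ is connected, either $\mathcal O$ is empty or $I_1,I_2$ are distinct constants. The latter contradicts \eqref{e:inv}.
\end{proof}

\section{Local structure in dimension 3}\label{s:loc}

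In this section and the next, $n=3$ and $\Phi_1,\Phi_2$ are smooth $2$-equivalent norms with unit balls $B_1,B_2$. We regard a plane $X$ both as a line in $\P(V)$ and as a point of the \emph{dual plane} $\Gr_2V=\P(V^*)$. Define
$$\delta(X)=\frac{\operatorname{area}(B_2\cap X)}{\operatorname{area}(B_1\cap X)},\qquad \eta=d\log\delta .$$
By Funk's theorem (see \cite[Chapter 7]{Gar}), an origin symmetric body is determined by the areas of its central cross-sections. So $\eta\equiv0$ implies that the norms are proportional.

Here is the plan. We show that $\eta$ is locally algebraic, and hence globally so. If $\eta\not\equiv0$, it must have a curve of complex poles. This curve has no real points, since $\delta$ is smooth and positive. Every complex line has a real point, and this observation eliminates all local models except twins.

\begin{prop}\label{p:local}
Every nonempty open subset of $\{\eta\ne0\}$ contains a nonempty open set $\U$ for which one of the following holds.
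\begin{enumerate}
\item[(I)] On the union of the planes from $\U$, each $\omega_i$ is a rational form with denominator of degree at most $6$. The coefficients of $\eta$ on $\U$ are algebraic of bounded degree.
\item[(II)] On $\U$, $\eta$ coincides with a rational form of bounded degree whose polar curve in the complex dual plane is a union of lines.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. We start from the given open set $\U$ and shrink it whenever convenient.

If all sections $B_1\cap X$, $X\in\U$, are ellipses, then so are the sections of $B_2$. By \cite[Proposition 3.1]{IMN}, a norm that is Euclidean on all planes from a connected open set coincides on their union with the square root of a quadratic form. Then $\delta^2$ is a ratio of two determinants, and (I) holds. So we assume that none of these sections is an ellipse; in particular $\Iso(X)$ is finite.

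Write $V=\R^2\oplus\R$ and parametrize planes by $\la\in(\R^2)^*$:
$$X_\la=\{\iota_\la x:x\in\R^2\}=\ker\xi_\la,\qquad \iota_\la x=(x,\la x),\qquad \xi_\la(x,z)=z-\la x .$$
We identify $X_\la$ with $\R^2$ by $\iota_\la$.

\begin{lemma}
After shrinking $\U$, there is a smooth family of isometries $A=A(\la)$, none of which is scalar.
\end{lemma}

\begin{proof}
Consider the function $\int_{S^1}|\Phi_2(\iota_\la Ax)-\Phi_1(\iota_\la x)|^2$ of $A$. For a fixed $\la_0\in\U$ its zeros are finitely many nondegenerate minima. They extend to smooth families of critical points, and by compactness every isometry of a nearby plane belongs to one of these families. A neighborhood of $\la_0$ is thus covered by finitely many closed sets, on each of which one family consists of isometries. One of these sets has interior points.

If $A$ is scalar on an open set, then $\Phi_2/\Phi_1$ is constant on each of its planes. Any two planes intersect, so the constant is the same and $\eta=0$ there, contrary to assumption.
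\end{proof}

We have $\delta=|\det A|$. Hence, if $A^0$ is any scalar multiple of $A$ and $x$ any nonzero vector of $X_\la$, both depending smoothly on $\la$, then
\begin{equation}\label{e:eta}
\eta=d\log\det A^0+2\,\omega_1(dx)-2\,\omega_2\bigl(d(A^0x)\bigr).
\end{equation}
Here $dx$ and $d(A^0x)$ are differentials of $V$-valued functions of $\la$.

On $\U\times(\R^2\setminus\{0\})$ consider the submersions $\pi_1(\la,x)=\iota_\la x$ and $\pi_2(\la,x)=\iota_\la Ax$, and the function $u=\log\Phi_1\circ\pi_1=\log\Phi_2\circ\pi_2$. The fibers of $\pi_1$ are tangent to
$$D_1=x_1\pd_{\la_2}-x_2\pd_{\la_1}.$$
The fibers of $\pi_2$ are tangent to the field $D_2$ given by the same formula in the coordinates $(\la,y)$, where $y=Ax$. In the coordinates $(\la,x)$,
$$D_2=y_1\pd_{\la_2}-y_2\pd_{\la_1}-A^{-1}(y_1\pd_{\la_2}A-y_2\pd_{\la_1}A)x\cdot\pd_x .$$
The two fields are independent wherever $\det(x,Ax)\ne0$, and both annihilate $u$. Therefore the vectors
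$$Y=d\pi_1(D_2),\qquad Y'=D_1Y=d\pi_1([D_1,D_2])$$
lie in the kernel of $\omega_1$ at $\iota_\la x$. For fixed $\la$, $Y$ is quadratic and $Y'$ is cubic in $x$. The same applies with the roles of the two norms interchanged.

\begin{lemma}
If $D_1$, $D_2$, $[D_1,D_2]$ are independent at some point, then {\rm(I)} holds.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Y'$ are not everywhere parallel on any $X_\la$. Since $\omega_1(E)=1$, on $X_\la$ we have
$$\omega_1=\frac{\det(\,\cdot\,,Y,Y')}{\det(E,Y,Y')},$$
with a denominator of degree $6$. By Lemma \ref{l:separate}, $\omega_1$ agrees with a rational form on some open set, and hence on all planes from $\U$ meeting this set. Restriction to a generic plane does not lower the degree of a denominator, so this degree is at most $6$. The same holds for $\omega_2$.

The matrix $A^0=A/\sqrt{|\det A|}$ is one of the finitely many real solutions of the equations $|\det A^0|=1$ and $(A^0)^*\omega_2=\omega_1$ on $X_\la$. These equations have bounded degree, so $A^0$ is algebraic of bounded degree in $\la$. By \eqref{e:eta}, so is $\eta$.
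\end{proof}

From now on $D_1$, $D_2$, $[D_1,D_2]$ are everywhere dependent. Then $Y'$ is parallel to $Y$ wherever $\det(x,Ax)\ne0$, so the direction of $Y$ is locally constant along the fibers of $\pi_1$. It defines a line field on an open cone in $V$, which is rational by Lemma \ref{l:separate}. Let $W_1$ be a homogeneous polynomial vector field with coprime components spanning this line field. After shrinking $\U$, $Y$ is a polynomial multiple of $W_1$ on every $X_\la$. Thus $\deg W_1\le2$, and $\omega_1(W_1)=0$ on all planes from $\U$. Define $W_2$ in the same way.

Let $\F_i$ be the foliation of the complex plane $\P(V_\C)$ defined by $W_i$. Removing the curves along which $W_i$ is radial, we write $W_i=h_iS_i+\varphi_iE$. Here $h_i,\varphi_i$ are polynomials, and $S_i$ is a polynomial vector field that is radial only at finitely many points of $\P(V_\C)$, the singular points of $\F_i$. Then
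\begin{equation}\label{e:leafwise}
\omega_i(S_i)=-\varphi_i/h_i\quad\text{is a rational function on the planes from }\U .
\end{equation}

Let $\la$ move with velocity $\mu$. A point $v=\iota_\la x$ stays in the moving plane if it moves with velocity $\mu(x)S_i(v)/\xi_\la(S_i(v))$. This velocity induces a meromorphic vector field $z_i$ on $\P(\C^2)$, which depends linearly on $\mu$. The span of $D_1$ and $D_2$ equals both $d\pi_1^{-1}(\R W_1)$ and $d\pi_2^{-1}(\R W_2)$. Hence $A$ takes points moving along $\F_1$ to points moving along $\F_2$:
\begin{equation}\label{e:transport}
\text{the map }(\la,[x])\mapsto(\la,[Ax])\text{ carries }\pd_\mu+z_1\text{ to }\pd_\mu+z_2 .
\end{equation}
This identity is rational in $x$ and linear in $\mu$, so it holds for complex $x$ and $\mu$ as well.

\begin{lemma}\label{l:A0}
After shrinking $\U$, $A$ is proportional to a matrix $A^0(\la)$ whose entries are complex polynomials of bounded degree and whose determinant vanishes only on finitely many lines.
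\end{lemma}

\begin{proof}
First let $S_1=v_1$ and $S_2=v_2$ be constant vectors. Denote by $p_i\colon X_\la\to V/\R v_i$ the projections. By \eqref{e:transport}, $p_2Ap_1^{-1}$ is proportional to a linear map $L$ independent of $\la$. We take $A^0=\xi_\la(v_2)\,p_2^{-1}Lp_1$, whose determinant is proportional to $\xi_\la(v_1)\xi_\la(v_2)$.

Otherwise we may assume that $\deg S_1\in\{1,2\}$. The pairs consisting of a regular point of $\F_1$ and its tangent line form an irreducible surface. Its projection to the dual plane is generically finite of degree $\deg S_1$. So we may assume that each $X_\la$ has $\deg S_1$ simple tangencies with $\F_1$, at regular points; the same applies to $\F_2$.

Let $x_0$ be a point of tangency with $\F_1$. The field $z_1$ has a pole at $x_0$ exactly when $\mu(x_0)\ne0$. By \eqref{e:transport}, this happens exactly when $z_2$ has a pole at $Ax_0$. Therefore $Ax_0$ is proportional to $x_0$, and $X_\la$ is tangent to $\F_2$ there. As $\la$ varies, these points form a Zariski dense set, so $\F_1=\F_2=:\F$.

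Let $F$ be a holomorphic first integral of $\F$ near $x_0$ with $dF\ne0$. For complex $\la$ near a fixed $\la_0\in\U$, choose a holomorphic coordinate $w$ on $\P(X_\la)$, centered at the tangency point, in which $F=F_0(\la)+w^2$. We have $dF_0\ne0$. For real $\la$ write $F\circ A=\sum G_j(\la)w^j$, so that $G_0=F_0$. By \eqref{e:transport}, both $F$ and $F\circ A$ are annihilated by $\pd_\mu+z_1$. In the coordinates $(\la,w)$ this field must be $\pd_\mu-\frac{\pd_\mu F_0}{2w}\pd_w$. Hence
$$G_1=0,\qquad \pd_\mu G_j=\tfrac{j+2}2\,(\pd_\mu F_0)\,G_{j+2}\quad(j\ge0).$$
It follows that $G_2=1$ and $G_j=0$ for $j\ge3$, that is, $F\circ A=F$. Since $A$ is not scalar, it acts by $w\mapsto-w$.

Thus the local involution $w\mapsto-w$ is a projective map $\sigma_X$ of the line $X=X_\la$. This is true for real $\la$, and hence for complex $\la$ near $\la_0$. Moreover $\sigma_X$ is rational in $X$. If $\deg S_1=2$, it is the involution fixing the two tangency points. If $\deg S_1=1$, the tangency point is rational in $X$, and $\sigma_X$ is determined by its $2$-jet there, which is a rational function of $X$ and a finite jet of $S_1$.

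Take a generic point $x$ near $x_0$. As $X$ runs through the pencil of lines containing $x$, the points $\sigma_Xx$ trace an irreducible algebraic curve containing the local leaf of $\F$ through $x$. This curve is invariant under $\F$, so $x$ is a smooth point of it. The projection from $x$ inverts the map $X\mapsto\sigma_Xx$, so it is birational on the curve. Hence the curve is a conic.

Let $\{q_0=0\}$ and $\{q_1=0\}$ be two distinct such conics. Then $\sigma_X$ interchanges the zeros of $q_0|_X$ and also those of $q_1|_X$; it is the Desargues involution of their pencil. It is given by the traceless matrix $A^0$ corresponding to the Jacobian of these two binary forms. The entries of $A^0$ are polynomials in $\la$, and $\det A^0$ is a constant multiple of the resultant of the two forms. So it vanishes only when $X$ passes through one of the finitely many common points of the conics.
\end{proof}

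\begin{proof}[Proof of Proposition \ref{p:local}]
It remains to deduce (II) from Lemma \ref{l:A0}. To evaluate \eqref{e:eta} on $\mu$, let $x$ move with velocity $\mu(x)S_1/\xi_\la(S_1)$. By \eqref{e:transport}, the velocity of $A^0x$ is a linear combination of $S_2$ and $E$. By \eqref{e:leafwise}, we obtain a rational expression in $(\la,x)$ of bounded degree. It is unaffected by rescaling $A^0$, it equals $\eta(\mu)$, and in particular it does not depend on $x$.

For a given complex $\la$, this expression is regular at a generic $x$ unless $\det A^0(\la)=0$, or $X_\la$ is invariant under $\F_1$, or $X_\la$ lies in one of the curves $h_i=0$. All these planes lie on finitely many lines of the dual plane, and (II) follows.
\end{proof}

\section{Proof of Theorem \ref{t:planes} in dimension 3}\label{s:3D}

Assume that the norms are not proportional, so $\eta\not\equiv0$. If one of them is Euclidean, then so is the other, and they are twins. So we assume that neither is Euclidean.

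\begin{lemma}\label{l:rational}
Each $\omega_i$ is a rational form on $V$ with denominator of degree at most $6$ and no real poles in $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:local}, Lemma \ref{l:continuation} applies to the coefficients of $\eta$ in every affine chart. In particular $\eta$ does not vanish on any open set.

Suppose that (II) holds for some $\U$. Then $\eta$ is a nonzero rational form without real poles whose polar curve is a union of lines. There are no nonzero holomorphic $1$-forms on $\C\P^2$, so this union is nonempty. But every complex line has a real point, a contradiction.

So the sets $\U$ satisfying (I) are dense in the dual plane, and Lemma \ref{l:continuation} applies to the coefficients of $\omega_i$ on $V\setminus\{0\}$.
\end{proof}

Every closed rational $1$-form on $\C^3$ is the sum of a logarithmic form and the differential of a rational function (see \cite{CM}). Thus each $\omega_i$ can be written as
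\begin{equation}\label{e:structure}
\sum_j\alpha_j\,d\log f_j+d\Bigl(g\Big/\prod_jf_j^{r_j}\Bigr),\qquad
\sum_j\alpha_j\deg f_j=1,\qquad\sum_j(r_j+1)\deg f_j\le6 .
\end{equation}
Here $f_j$ are the irreducible equations of the poles, $r_j+1$ are their orders, and the fraction is homogeneous of degree $0$. Let $C_i\subset\P(V_\C)$ be the polar curve of $\omega_i$. It has no real points, so it contains no lines and has even degree. Isometries match the poles on a generic plane, with their orders and residues. Hence $C_1$ and $C_2$ have the same degree $d\in\{2,4,6\}$.

For a complex plane $X$ let $\mathcal A(X)$ be the set of $A\in SL(X)$ with $A^*\omega_2=\omega_1$ on $X$. It is nonempty for real $X$. It is finite for real $X$ with non-elliptic sections, because these have no infinitesimal isometries. So it is finite and nonempty for generic $X$.

\begin{lemma}\label{l:blowup}
There is an irreducible curve $D$ in the complex dual plane, not a line, with the following property. Through a generic $X_0\in D$ there passes a holomorphic arc $X_s$, consisting of generic planes for $s\ne0$, with a meromorphic family $A_s\in\mathcal A(X_s)$ that is unbounded as $s\to0$.
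\end{lemma}

\begin{proof}
Each local branch $A$ of $\mathcal A$ defines a form $\eta_A$ by the right-hand side of \eqref{e:eta}. It does not depend on the choice of $x$: as a form in the variables $(X,x)$ this expression is closed and vanishes for fixed $X$. Another branch has the form $Ah$, where $h$ is a family of automorphisms of $\omega_1|_X$. We have $\eta_{Ah}=\eta_A+\theta_h$, where $\theta_h=2\omega_1(dx)-2\omega_1(d(hx))$ is also independent of $x$, and hence additive under composition. Since $h$ has finite order, $\theta_h=0$. Thus $\eta$ extends to a single-valued algebraic form, that is, a rational one.

By Lemma \ref{l:continuation} it has no real poles. Let $D$ be a component of its polar curve; then $D$ is not a line. The restriction of $\eta$ to a generic arc through a generic $X_0\in D$ has a pole. The pole persists if we replace the parameter by a root of it, which makes a branch $A_s$ meromorphic. If $A_s$ were bounded, \eqref{e:eta} with a generic $x$ would show that the restriction is holomorphic.
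\end{proof}

Since $D$ is not a line, a generic $X_0\in D$ avoids any prescribed finite set of points. In particular, it is transversal to $C_i$ except possibly for one simple tangency.

\begin{lemma}
If $d\ge4$, then $\Phi_1$ and $\Phi_2$ are twins.
\end{lemma}

\begin{proof}
A rescaling of $A_s$ tends to a matrix of rank one. So there are points $y_1,y_2\in\P(X_0)$ such that $A_s\to y_2$ locally uniformly outside $y_1$. Therefore each of the $d$ points of $C_1\cap X_s$ either tends to $y_1$ or has its image tending to $y_2$. At most two points of $C_i\cap X_s$ can have the same limit. Hence $d=4$, $X_0$ is tangent to both curves, and $A_s$ sends the colliding pair of $C_1\cap X_s$ to the non-colliding pair of $C_2\cap X_s$. By biduality, $D$ is dual to a common component $Q$ of $C_1$ and $C_2$.

If $Q$ is a quartic, \eqref{e:structure} gives $\omega_1=\omega_2$, which is excluded. So $C_1=Q\cup Q'$ and $C_2=Q\cup Q''$ are unions of smooth conics. By analytic continuation, for generic $X$ some $A\in\mathcal A(X)$ maps $Q\cap X$ to $Q''\cap X$ and $Q'\cap X$ to $Q\cap X$. If $Q'\ne Q''$, then at a generic tangent of $Q'$ the cross-ratio of $C_1\cap X$ degenerates and that of $C_2\cap X$ does not. Hence $Q'=Q''$.

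Let $f,f'$ be the equations of $Q,Q'$. As $A$ interchanges $Q\cap X$ and $Q'\cap X$,
$$\omega_1=\alpha\,d\log f+\alpha'\,d\log f'+de_1,\qquad\omega_2=\alpha'\,d\log f+\alpha\,d\log f'+de_2,$$
where $\alpha+\alpha'=1/2$ and $e_2\circ A-e_1$ is constant on $X$.

Suppose that $e_1$ is not constant. By the degree bound in \eqref{e:structure}, we may assume that $e_1=g/f$ and $e_2=g'/f'$ with quadratic forms $g,g'$. The difference of the two critical values of $e_i$ on $\P(X)$ is the same for $i=1,2$, up to sign. For $e_1$ these values are the roots $t$ of $\det(g-tf)|_X$. When $X$ approaches a generic tangent of $Q$, exactly one root tends to infinity, while both critical values of $e_2$ stay bounded. This is a contradiction.

So $e_1,e_2$ are constant. Then $\alpha\ne\alpha'$, and Lemma \ref{l:recognize} applies.
\end{proof}

\begin{lemma}
If $d=2$, then $\Phi_1$ and $\Phi_2$ are twins.
\end{lemma}

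\begin{proof}
Here $\Phi_m=q_m^{1/2}\exp(e_m)$ for $m=1,2$, where $q_m$ is positive definite, $e_m=g_m/q_m^r$, $r\ge1$, and $g_m$ is not divisible by $q_m$. Let $X$ be transversal to $C_m$. In a $q_m$-orthonormal basis of $X$,
$$e_m(\cos\phi,\sin\phi)=\sum_{|j|\le r}a_j^{(m)}e^{2ij\phi}.$$
Elements of $\mathcal A(X)$ act as $\phi\mapsto\pm\phi+\theta$ with $\theta\in\C$, and they take $e_2$ to $e_1$ up to an additive constant. Hence
\begin{equation}\label{e:fourier}
a_j^{(2)}e^{2ij\theta}=a_{\pm j}^{(1)}\qquad\text{for }0<|j|\le r .
\end{equation}
In particular the product $a_r^{(m)}a_{-r}^{(m)}$ does not depend on $m$.

Let $X_s$ be an arc such that $X_0$ is tangent to $C_1$ at a generic point $y$. After a change of parameter, there is a holomorphic basis of $X_s$ in which $q_1=x_1^2+\ep^2x_2^2$, where $\ep=\ep(s)\to0$. Its second vector $y_s$ represents $y$ at $s=0$. Substituting $x=(\cos\phi,\ep^{-1}\sin\phi)$ gives
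\begin{equation}\label{e:asymp}
a_j^{(1)}=\kappa_j\,\ep^{-2r}g_1(y_s)\,(1+O(\ep)),
\end{equation}
where $\kappa_j=\kappa_{-j}\ne0$ are the Fourier coefficients of $\sin^{2r}\phi$. So the above product is unbounded, and $X_0$ must be tangent to $C_2$ as well. Hence $C_1=C_2$, and we may take $q_1=q_2=q$.

Now \eqref{e:asymp} holds for both norms, and \eqref{e:fourier} becomes
\begin{equation}\label{e:theta}
g_2(y_s)\,e^{2ij\theta}=g_1(y_s)\,(1+O(\ep)),\qquad 0<|j|\le r .
\end{equation}
Multiplying the cases $j=\pm1$ shows that $g_2^2=g_1^2$ on the conic, so $g_2\equiv\pm g_1$ modulo $q$. If $r=1$, then $e_2=\pm e_1+\mathrm{const}$. The plus sign gives proportional norms, and the minus sign gives twins of type (b).

Suppose that $r\ge2$. We show that the family $A_s$ from Lemma \ref{l:blowup} is bounded. If $D$ is the dual conic, the cases $j=1,2$ of \eqref{e:theta} give $e^{2i\theta}=1+O(\ep)$, hence $\sin\theta=O(\ep)$. In the holomorphic basis, the entries of $A_s$ are, up to factors of modulus one, $\cos\theta$, $\ep\sin\theta$, and $\ep^{-1}\sin\theta$. They are bounded.

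If $D$ is any other curve, $X_0$ is transversal to the conic and avoids the zeros of $g_1g_2$ on it. Then all $a_{\pm r}^{(m)}$ are finite and nonzero at $X_0$. By \eqref{e:fourier}, $e^{\pm i\theta}$ are bounded, and so is $A_s$. In both cases we contradict Lemma \ref{l:blowup}.
\end{proof}

Together with Lemma \ref{l:twins2}, this proves Theorem \ref{t:planes} for $n=3$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:planes} in higher dimensions}\label{s:high}

\begin{proof}[Proof of Theorem \ref{t:planes}]
By Lemmas \ref{l:smooth} and \ref{l:twins2}, it remains to show that non-proportional smooth $2$-equivalent norms are twins. Put
$$\psi=\log(\Phi_2/\Phi_1),\qquad F=\Phi_1^2\Phi_2^2 .$$
On every $W\in\Gr_3V$ the norms are proportional or twins, so $\psi$ is analytic on $W\setminus\{0\}$. If $\psi$ were constant on every $W$ from an open set, it would be constant on an open subset of $V$. Then it would be constant on every $W$ meeting this subset, and hence everywhere. So the norms are twins on an open dense set of subspaces $W$.

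On these subspaces $F$ is a quartic form that factors over $\C$ into two quadratic forms. By continuity $F$ is a polynomial of degree at most $4$ on every line missing $0$, so it is a quartic form on $V$. By Bertini's theorem it is reducible over $\C$. Since it has no nontrivial real zeros, it has no linear factors. Thus $F=ff'$, where $f,f'$ are irreducible quadratic forms.

If $f$ and $f'$ are proportional, then $F=q^2$ with $q$ positive definite. The twins on $W$ are then of type (b), so $q\psi$ is a quadratic form on a dense set of $W$, and hence on $V$. This gives twins of type (b) on $V$.

Otherwise the twins on a generic $W$ are of type (a) or (c), and
$$d\psi=b_W\,d\log(f/f')\quad\text{on }W$$
for a constant $b_W\in\C$. By continuity such an identity holds on every $W$ where $f/f'$ is not constant. If $f/f'$ is not constant on planes $P$ and $P'$, there is a third plane with this property that meets both of them in lines. It lies in a common three-dimensional subspace with each of them. Hence $b_W$ does not depend on $W$. Since $\log\Phi_{1,2}=\frac14\log F\mp\frac12\psi$, Lemma \ref{l:recognize} finishes the proof.
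\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proportional norms and Euclidean norms are clearly $k$-equivalent. Conversely, let $\Phi_1,\Phi_2$ be $k$-equivalent. They are both smooth by Lemma \ref{l:smooth}, and $2$-equivalent by Proposition \ref{p:reduction}. By Theorem \ref{t:planes} they are proportional or twins, and by Lemma \ref{l:twinsk} the twins must be Euclidean.
\end{proof}

\section{Proof of Theorem \ref{t:local}}\label{s:ex}

Write points of $\R^n=\R^{k-1}\oplus\R^{n-k+1}$ as $(u,w)$. Let $\beta$ be a smooth function on $\R^{k-1}$, depending only on $|u|$, which equals $1$ near $0$ and vanishes for $|u|\ge1/4$. Let $\chi$ be a smooth odd function on $\R$ with $\chi(t)=1$ for $t\ge1/2$. On the unit sphere define the smooth even function
$$f(u,w)=u_1\,\beta(u)\,\chi(w_1).$$
For small $\ep>0$ the functions $\Phi_\pm(x)=|x|\bigl(1\pm\ep f(x/|x|)\bigr)$ are smooth strictly convex norms. Let $B_\pm$ be their unit balls.

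Let $X_0$ be the coordinate subspace of the variables $u_1,\dots,u_{k-1},w_1$. Every $X\in\Gr_k\R^n$ close to $X_0$ meets $\{u=0\}$ in a line. Let $\sigma_X$ be the orthogonal reflection of $X$ that reverses this line and fixes its orthogonal complement in $X$. It does not change $u$.

On the part of the unit sphere of $X_0$ where $|u|\le1/4$, we have $|w_1|>0.9$, and $\sigma_{X_0}$ changes the sign of $w_1$. Hence, for all $X$ in a neighborhood $\U$ of $X_0$, the function $\chi(w_1)$ equals $\pm1$ on the corresponding part of the unit sphere of $X$, and $\sigma_X$ changes its sign. Therefore $f\circ\sigma_X=-f$ on the unit sphere of $X$, that is,
$$\sigma_X(B_+\cap X)=B_-\cap X .$$
If $\U$ is small, $f$ does not vanish identically on any $X\in\U$, so the two cross-sections are distinct. \qed

\end{document}
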